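\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact number variance for broken mirror symmetry and split Kramers doublets in chaotic billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When the symmetry of a chaotic billiard is lowered from $C_{3v}$ to $C_3$, its doublets pass from Gaussian-orthogonal (GOE) to Gaussian-unitary (GUE) statistics, while two GOE sequences of singlets merge into one. Imperfections in addition drive the GUE doublets towards a single GOE. The first of these crossovers has long been solved. Here the other two are solved at the level of two-point correlations, using Dyson's Brownian motion of circular ensembles. The form factor is obtained as an explicit finite sum for finite matrix size, and its bulk limit as an integral with an elementary integrand, both for arbitrary strength of the symmetry breaking. This yields the number variance along the whole $C_{3v}\to C_3$ transition and a nonperturbative treatment of the doublet splitting.
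\end{abstract}

\maketitle

\section{Introduction}

The spectra of classically chaotic systems follow the GOE in the presence of time-reversal invariance and the GUE in its absence \cite{BGS}. Point symmetries refine this rule. In a billiard with $C_3$ symmetry the rotation-invariant states (singlets) follow the GOE, whereas the two complex representations form Kramers doublets with GUE statistics \cite{LSS}. This has been observed in microwave cavities \cite{Dem}.

Sch\"afer {\it et al.} \cite{Sch} used a rotatable insert to change the symmetry from $C_{3v}$ to $C_3$, and measured the number variance of the superimposed spectrum along the way. Their theory covers the two end points. It includes the splitting of the doublets by imperfections in first-order perturbation theory.

To go further one needs three crossovers. That of the doublets from GOE to GUE was solved by Pandey and Mehta \cite{PM}. The other two are
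\begin{itemize}
\item[(A)] two independent GOEs $\to$ one GOE,
\item[(B)] a doubly degenerate GUE $\to$ one GOE.
\end{itemize}
Crossover (A) is also the standard model of isospin mixing. Its unitary analogue has been solved exactly \cite{GW}. In the orthogonal case analytical expressions are in use \cite{approx}, but those known to me are perturbative or interpolating formulas. Guhr and Kohler computed the supermatrix Bessel functions that govern transitions to the GOE \cite{GK}, and Datta and Kunz derived a generating function for the transition from Poisson statistics \cite{DK}. I have not found an exact two-level function for (A) or (B).

In the present work both are derived by an expansion in zonal polynomials. Such expansions were used by Ha \cite{Ha} and by Forrester and Nagao \cite{FN} for correlations between two different parameter values. The two-level function at a single parameter value is harder, because it requires the expansion of a product of two traces. This expansion is obtained here from the integral of Alba, Fateev, Litvinov and Tarnopolsky (AFLT) \cite{AFLT}.

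Section II defines the model, Sec.~III states the results, and Sec.~IV applies them to the billiard. The derivations are given in the appendices.

\section{Random matrix technique}

Let $S=gg^T$ with $g\in U(n)$. In Dyson's Brownian motion \cite{Dyson} each step replaces $S$ by $g\,e^{i\sqrt{dt}\,V}g^T$, where $V$ is real symmetric and Gaussian with $\langle V_{ij}^2\rangle=1+\delta_{ij}$. The process tends to the circular orthogonal ensemble (COE). The transition parameter is the variance of the perturbation in units of the squared mean spacing,
\begin{equation}
\Lambda=t\,(n/2\pi)^2 .
\end{equation}

At $t=0$, $g$ is Haar distributed on a subgroup $G_0\simeq U(m)\times U(m')$, with $m\le m'$ and $m+m'=n$.
\begin{itemize}
\item In case (A), $G_0$ is block diagonal, and $S$ consists of two independent COEs.
\item In case (B), $G_0$ preserves two complex conjugate subspaces $V_\pm$, the two directions of rotation. Then $S=u\oplus u^T$ with $u$ Haar distributed on $U(m)$, so every level is doubly degenerate. We take $m=m'$ even.
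\end{itemize}
With $p_k={\rm tr}\,S^k$, the form factor and the number variance are
\begin{equation}
F_k(t)=\langle|p_k|^2\rangle,\qquad
\Sigma^2(L)=\frac{2}{\pi^2}\sum_{k\ge1}\frac{F_k}{k^2}\sin^2\frac{\pi kL}{n}.
\label{def}
\end{equation}

We use standard facts on zonal polynomials \cite{books}. For integers $\lambda_1\ge\dots\ge\lambda_n$ let $Z_\lambda$ be the monic zonal polynomial in the eigenvalues $z_j$ of $S$, and let $\omega_\lambda=Z_\lambda/Z_\lambda(1)$. This is the spherical function of the representation of $U(n)$ with highest weight $2\lambda$, whose dimension we call $d_\lambda$. The $\omega_\lambda$ are orthogonal in the COE, with squared norm $1/d_\lambda$. Their averages decay as $e^{-\epsilon_\lambda t}$, where
\begin{equation}
\epsilon_\lambda=\sum_{i=1}^n(\xi_i^2-\rho_i^2),\qquad
\xi_i=\lambda_i+\rho_i,\qquad \rho_i=\frac{n+1-2i}{4}.
\end{equation}
Hence $F_k$ is the finite sum
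\begin{equation}
F_k(t)=\sum_\lambda W_\lambda\,C_k(\lambda)\,e^{-\epsilon_\lambda t},\qquad
W_\lambda=d_\lambda\langle\omega_\lambda\rangle_{t=0},\qquad
C_k(\lambda)=\langle|p_k|^2\,\overline{\omega_\lambda}\rangle_{\rm COE}.
\label{exp}
\end{equation}
The term $\lambda=0$ is the known COE form factor $F_k(\infty)$. The $W_\lambda$ are computed in Appendix A and the $C_k(\lambda)$ in Appendix B.

\section{Results for the form factor and the number variance}

Put $h=n/4$, $\delta=(m'-m)/4$, $U=u_1+u_2$, and
\begin{equation}
\gamma(u)=\frac{\Gamma(u+\frac14)}{\Gamma(u+\frac34)},\qquad
P(u)=(u^2-x_1^2)(u^2-x_2^2),\qquad
\nu(u)=\prod_{i=1}^2\gamma(|u-x_i|)\,\gamma(u+x_i).
\end{equation}
For every $t\ge0$ and every finitely supported function $\chi$ on the positive integers,
\begin{equation}
\sum_{k\ge1}\chi(k)\frac{F_k(t)-F_k(\infty)}{k^2}
=\frac1\pi\sum_{x_1,x_2,y}M_n\,e^{-2t(x_1^2+x_2^2-2y^2-1/8)}
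\sum_{u_1,u_2}(u_1-u_2)\,\nu(u_1)\nu(u_2)\,{\cal K}_n .
\label{finite}
\end{equation}
The sums run over
\begin{gather*}
x_2=h+\tfrac14,\,h+\tfrac54,\dots,\qquad
x_1=x_2+\tfrac12,\,x_2+\tfrac32,\dots,\qquad
y=\delta+\tfrac12,\,\delta+1,\dots,h,\\
u_1=x_1+\tfrac14,\,x_1+\tfrac54,\dots,\qquad
u_2=x_2+\tfrac14,\,x_2+\tfrac54,\dots,x_1-\tfrac14 .
\end{gather*}
The weight and the kernel are
\begin{align}
M_n&=\frac{(h^2-y^2)(x_1^2-x_2^2)\,\Omega_n}{P(y+\frac14)P(y-\frac14)}
\prod_{i=1}^2x_i\,\gamma(x_i-h)\gamma(x_i+h),\label{Mn}\\
{\cal K}_n&=\Delta_y\Big[P(y)\frac{\chi_+-\chi_-}{y}\Big]
-2\sum_{\sigma=\pm}\sigma\,(u_1+\sigma y)(u_2+\sigma y)\,\Delta_U[U\chi_\sigma].\label{Kn}
\end{align}
Here $\chi_\sigma=\chi(U-2\sigma y)$, $\Delta_yf=f(y+\frac14)-f(y-\frac14)$ and $\Delta_Uf=f(U+\frac12)-f(U-\frac12)$. At $y=h$ the weight is understood as the limit $y\to h$. In case (A), $\Omega_n=(y^2-\delta^2)\prod_i\gamma(x_i-\delta)\gamma(x_i+\delta)$. In case (B), $\Omega_n=1$.

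Now let $n\to\infty$ at fixed $\Lambda\ge0$, and measure all variables in units of $h$. Thus $\delta$ now denotes the limit of $(m'-m)/n$, assumed to be less than one. Then $F_k/n$ converges, as a distribution in $\tau=k/n$, to a form factor $K(\tau,\Lambda)$. For every smooth, compactly supported $\chi$ on $[0,\infty)$ with $\chi(0)=0$,
\begin{align}
I[\chi]&\equiv\int_0^\infty d\tau\,\chi(\tau)\,\frac{K(\tau,\Lambda)-K_{\rm GOE}(\tau)}{\tau^2}\nonumber\\
&=\frac2\pi\int_\delta^1dy\int_1^\infty dx_2\int_{x_2}^\infty dx_1\;
M\,e^{-\frac{\pi^2}{2}\Lambda(x_1^2+x_2^2-2y^2)}
\int_{x_1}^\infty du_1\int_{x_2}^{x_1}du_2\,
\frac{(u_1-u_2)\,{\cal K}}{\sqrt{|P(u_1)P(u_2)|}},
\label{main}
\end{align}
where the $u$ integrals are performed first. With $\chi_\sigma=\chi\big((U-2\sigma y)/4\big)$,
\begin{align}
M&=\frac{x_1x_2\,(x_1^2-x_2^2)(1-y^2)\,\Omega}{\sqrt{(x_1^2-1)(x_2^2-1)}\;P(y)^2},\\
{\cal K}&=\frac12\,\partial_y\Big[P(y)\frac{\chi_+-\chi_-}{y}\Big]
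-2\sum_{\sigma=\pm}\sigma\,(u_1+\sigma y)(u_2+\sigma y)\,\partial_U[U\chi_\sigma].
\end{align}
The two crossovers differ only in the factor
\begin{equation}
\Omega_{\rm A}=\frac{y^2-\delta^2}{\sqrt{(x_1^2-\delta^2)(x_2^2-\delta^2)}},\qquad
\Omega_{\rm B}=1\quad(\delta=0).
\end{equation}

Equation (\ref{main}) is the main result. For the number variance it gives
\begin{equation}
\Sigma^2_{\rm A,B}(L,\Lambda)=\Sigma^2_{\rm GOE}(L)
+I\Big[\frac{2}{\pi^2}\sin^2(\pi L\tau)\,\theta(\tau/T)\Big]+O(1/T),
\label{sigma}
\end{equation}
where $\theta$ is a smooth cutoff equal to one on $[0,1]$ and $T\to\infty$. Both limits are established in Appendix C.

As a check, keep only the leading terms near $x_i=u_j=y=1$, where ${\cal K}\approx-4\chi_+'$. The $u$ integrals then give $4\pi\chi\big((x_1+x_2-2y)/4\big)$, and the remaining integral is elementary. In both cases
\begin{equation}
K\approx2\tau\,\big(1+e^{-4\pi^2\Lambda\tau}\big)\qquad(\tau\ll1).
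\label{diag}
\end{equation}
This is the diagonal approximation with the golden-rule mixing rate.

\section{Mirror symmetry breaking and doublet splitting}

Consider first a billiard with exact $C_3$ symmetry. As usual, different irreducible subspaces are taken to be independent. The rotation of the insert is modelled by a generic $C_3$-invariant perturbation. Its matrix elements have the same mean square in each of the three subspaces, and the subspaces have equal level density. One parameter $\Lambda$, referred to the spacing within a subspace, therefore describes all of them.

The doublets follow the Pandey--Mehta crossover. The Fourier transform of its cluster function \cite{PM} gives
\begin{equation}
K_{\rm PM}=\min(\tau,1)+\frac12\int_{\max(-1,1-2\tau)}^1
\frac{z\,dz}{z+2\tau}\,e^{-4\pi^2\Lambda\tau(\tau+z)} .
\end{equation}
At $C_{3v}$ symmetry the singlets are either even or odd under reflection. They therefore follow crossover (A) with $\delta=0$. For the superimposed spectrum, at any stage of the transition,
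\begin{equation}
\Sigma^2_{\rm total}(L,\Lambda)=\Sigma^2_{\rm A}(L/3,\Lambda)+4\,\Sigma^2_{\rm PM}(L/3,\Lambda).
\label{total}
\end{equation}

At $\Lambda=0$ this equals $2\Sigma^2_{\rm GOE}(L/6)+4\Sigma^2_{\rm GOE}(L/3)$. Reference \cite{Sch} treats the singlets as a single GOE at both end points. With the parity classes included, the difference between the end points grows as $(6/\pi^2)\ln L$ instead of $(4/\pi^2)\ln L$.

Next let imperfections split the doublets of the $C_3$ billiard. If the singlets are treated as uncoupled, as in Ref.~\cite{Sch}, then
\begin{equation}
\Sigma^2_{\rm total}(L)=\Sigma^2_{\rm GOE}(L/3)+\Sigma^2_{\rm B}(2L/3,\Lambda').
\label{split}
\end{equation}
Here $\Lambda'$ measures the imperfections on the scale of the doublet spectrum. Equation (\ref{split}) holds to all orders in $\Lambda'$ and includes the interaction between different doublets.

It differs from the formula of Ref.~\cite{Sch} even at weak coupling. To first order a doublet is split by $[(V_{11}-V_{22})^2+4V_{12}^2]^{1/2}\sqrt t$. This has a Rayleigh distribution with mean $\sqrt{2\pi\Lambda'}$ spacings. The Gaussian law of Ref.~\cite{Sch} results from omitting the diagonal elements, and it lacks the repulsion between the two partners.

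The reported mean splitting of $0.85$ total spacings corresponds, by this first-order estimate, to $\Lambda'\approx0.05$. The rate $4\pi^2\Lambda'\approx2$ in Eq.~(\ref{diag}) is then not small. A nonperturbative treatment is thus relevant for the existing data.

\section{Conclusions}

The two-level correlations of two merging orthogonal spectra of arbitrary relative density, and those of split Kramers doublets, have been obtained for all coupling strengths. Together with the Pandey--Mehta solution they give the number variance of the complete $C_{3v}\to C_3$ transition in terms of one parameter.

The derivation is for circular ensembles. Its application to Gaussian ensembles and to billiards rests on the usual assumption of universality, and no comparison with data has been made. Two extensions remain open: the coupling of singlets to doublets, neglected in Eq.~(\ref{split}), and the splitting of the GOE doublets at $C_{3v}$ symmetry. When a fourfold rotation symmetry is broken to a twofold one, the singlet--doublet coupling is forbidden, and (A) and (B) describe the entire spectrum.

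\appendix

\section{Moments of the initial ensembles}

The averages in this appendix are limiting cases of integrals evaluated by Rains and Vazirani \cite{RV}. A direct derivation is included for completeness.

Let $\pi$ be the representation with highest weight $2\lambda$, and let $v$ be its unit $SO(n)$-invariant vector. Then $\omega_\lambda=(v,\pi(g)v)$, and $\langle\omega_\lambda\rangle_0$ is the squared norm of the projection of $v$ onto the $G_0$-invariant vectors. Such a vector $v_0$ exists only for
\[
\lambda=(\mu_1,\dots,\mu_m,0,\dots,0,-\mu_m,\dots,-\mu_1)
\]
with a partition $\mu$, and it is then unique up to a factor. From now on we label these $\lambda$ by $\mu$. For unit $v_0$,
\[
\langle\omega_\lambda\rangle_0=|(v,v_0)|^2=\int_{SO(n)}(v_0,\pi(o)v_0)\,do .
\]

The integrand is a spherical function of the complex Grassmannian. Put $a=m'-m$ and $k_i=2\mu_i+m-i=2\xi_i-(a+1)/2$. Let $R_k$ be the Jacobi polynomials for the weight $(1-\zeta)^a$, with $R_k(1)=1$. By the Berezin--Karpelevich formula \cite{BK} and Weyl's dimension formula,
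\[
(v_0,\pi(o)v_0)\propto\frac{\det[R_{k_i}(\zeta_j)]}{\prod_{i<j\le m}(\zeta_i-\zeta_j)(\xi_i^2-\xi_j^2)},\qquad
d_\lambda\propto\prod_{i<j\le m}(\xi_i^2-\xi_j^2)^2\prod_{i\le m}\xi_i\Big[\frac{(k_i+a)!}{k_i!}\Big]^2 .
\]
The constants do not depend on $\mu$. The $\zeta_j$ are the cosines of twice the principal angles between the $m$-plane preserved by $G_0$ and its image under $o$. Their distributions are classical \cite{Duenez}.

{\it Case} (A). The density is proportional to $\prod_{i<j}|\zeta_i-\zeta_j|\prod_jw(\zeta_j)$, with $w=(1-\zeta)^{(a-1)/2}(1+\zeta)^{-1/2}$. By de Bruijn's formula \cite{dB} we need the Pfaffian of $A(R_{k_i},R_{k_l})$, where
\[
A(f,f')=\iint{\rm sgn}(\zeta'-\zeta)\,f(\zeta)f'(\zeta')\,w(\zeta)w(\zeta')\,d\zeta\,d\zeta'.
\]
For odd $m$ it is bordered by $\int R_{k_i}w$.

Following Ref.~\cite{AFNM}, put $Df=w^{-1}\partial_\zeta[(1-\zeta^2)wf]$. Integration by parts gives $A(Df,f')=2\int ff'(1-\zeta)^a$ and $\int w\,Df=0$. The operator $D$ is antisymmetric for the weight $(1-\zeta)^a$ and raises the degree by one. The three-term recurrence then yields
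\[
(2j+a+1)\,DR_j=j^2R_{j-1}-(j+a+1)^2R_{j+1}.
\]
If $j$ is not among the indices, inserting $DR_j$ produces a zero row. Adding a box to $\mu$ raises one $k_i$ from $j-1$ to $j+1$. It therefore multiplies the Pfaffian by $j^2/(j+a+1)^2$, and the product of the Pfaffian with $[(k_i+a)!/k_i!]^2$ by
\[
\Big(\frac{j+a}{j+1}\Big)^2=\Big(\frac{\xi_i+\delta+\frac14}{\xi_i-\delta+\frac34}\Big)^2 .
\]

{\it Case} (B). The $\zeta_j$ form $m/2$ equal pairs, with density proportional to $\prod_{i<j}(\zeta_i-\zeta_j)^4$. The confluent de Bruijn formula gives the Pfaffian of $\int(R_jR_k'-R_kR_j')$ with Legendre polynomials. For $j<k$ this entry is $2$ if $k-j$ is odd and zero otherwise. The parities of the $k_i$ do not depend on $\mu$, so neither does the Pfaffian.

Since $W_0=1$, in both cases
\begin{equation}
W_\mu=\prod_{i<j\le m}\frac{\xi_i^2-\xi_j^2}{\rho_i^2-\rho_j^2}\prod_{i\le m}\frac{f(\xi_i)}{f(\rho_i)},\qquad
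f_{\rm A}(x)=x\,\frac{\Gamma(x+\delta+\frac14)^2}{\Gamma(x-\delta+\frac34)^2},\quad f_{\rm B}(x)=x .
\label{W}
\end{equation}

\section{Expansion of the squared trace}

\subsection{Reduction to the AFLT integral}

Write $[x]_\lambda=\prod_i(x-\frac{i-1}{2})_{\lambda_i}$ and $N=(n+1)/2$. For a partition $\kappa$ let $[0]'_\kappa=\partial_x[x]_\kappa|_{x=0}$. Let $c_\kappa$ and $c'_\kappa$ be the products over its boxes of ${\rm arm}+({\rm leg}+1)/2$ and ${\rm arm}+1+{\rm leg}/2$. Then \cite{books}
\begin{equation}
p_k=k\sum_{|\kappa|=k}\frac{[0]'_\kappa}{c'_\kappa}Z_\kappa .
\label{pk}
\end{equation}

Denote by $\langle\cdot\rangle_S$ the normalized average over $z\in[0,1]^n$ with weight $\prod_jz_j^{\alpha-1}(1-z_j)^{\beta-1}\prod_{i<j}|z_i-z_j|$. Let $Z_\kappa[z+c]$ be $Z_\kappa$ with every power sum increased by $c$. The integrals of Kadell \cite{Kadell} and of AFLT \cite{AFLT} read
\begin{align}
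\langle\omega_\lambda\rangle_S&=\frac{[\alpha+\frac{n-1}2]_\lambda}{[\alpha+\beta+n-1]_\lambda},\\
\langle\omega_\lambda Z_\kappa[z+2\beta-1]\rangle_S&=\langle\omega_\lambda\rangle_S\,
\frac{[\beta+\frac{n-1}2]_\kappa}{c_\kappa}
\prod_{i=1}^n\frac{[\alpha+\beta+n-1+\lambda_i-\frac i2]_\kappa}{[\alpha+\beta+n-\frac12+\lambda_i-\frac i2]_\kappa}.
\end{align}
They extend to negative $\lambda_i$ by shifting $\alpha$.

On the circle put $\Theta=\prod_j(-z_j)^s(1-1/z_j)^{-b}$, with $b<1$ and generic $s$. The circular form of Kadell's integral \cite{Kadell,books} is
\[
\langle\omega_\lambda\Theta\rangle_{\rm COE}=\langle\Theta\rangle_{\rm COE}\,\frac{[b+s]_\lambda}{[N+s]_\lambda}.
\]
The last ratio equals $\langle\omega_\lambda\rangle_S$ continued to $\alpha=b+s-\frac{n-1}2$, $\beta=1-b$. The $\omega_\lambda$ span the symmetric Laurent polynomials, so the two averages agree on all of these. For $\lambda$ labelled by $\mu\ne0$ we obtain
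\begin{gather}
\langle\omega_\lambda Z_\kappa[z+1-2b]\,\Theta\rangle_{\rm COE}
=\langle\Theta\rangle_{\rm COE}\frac{[b+s]_\mu\,[N-b]_\kappa}{[N-b-s]_\mu\,[N+s]_\mu\,c_\kappa}\,T_\kappa(s),
\label{circ}\\
T_\kappa(s)=[-s]_\mu\prod_{i=1}^n\Pi(\xi_i),\qquad
\Pi(x)=\frac{[h+\frac14+s+x]_\kappa}{[h+\frac34+s+x]_\kappa}.\nonumber
\end{gather}

The left side is continuous at $s=0$, so the limit $T_\kappa(0)$ exists. At $s=0$ we have $\langle\Theta\rangle_{\rm COE}=1$, and the part of $\Theta$ of degree $-k$ is $b\,p_{-k}/k+O(b^2)$. The function $\omega_\lambda$ is real, has degree zero and has zero mean. Hence the constant in $p_k[z+1-2b]$ does not contribute. Summing Eq.~(\ref{circ}) with the coefficients (\ref{pk}) and taking the term linear in $b$ gives
\begin{equation}
C_k(\mu)=k^2\,\frac{[0]'_\mu}{[N]_\mu^2}\sum_{|\kappa|=k}\frac{[0]'_\kappa\,[N]_\kappa}{c_\kappa c'_\kappa}\,T_\kappa(0).
\label{Csum}
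\end{equation}

\subsection{Evaluation of the terms}

The factor $[0]'$ vanishes if the third row has more than one box. Therefore $\mu=(\mu_1,\mu_2,1^{r-2})$ and $\kappa=(\kappa_1,\kappa_2,1^{J-2})$. Moreover $J\le n+1$, since otherwise $[N]_\kappa=0$. A one-row partition is included by formally setting its second row and its length equal to one. Define
\begin{gather*}
x_1=\mu_1+h-\tfrac14,\qquad x_2=\mu_2+h-\tfrac34,\qquad y=h+\tfrac{1-r}2,\qquad y_\pm=y\pm\tfrac14,\\
u_1=\kappa_1+h,\qquad u_2=\kappa_2+h-\tfrac12,\qquad u_0=h+\tfrac34-\tfrac J2 .
\end{gather*}
Then $k=U-2u_0$. The set $\{\xi_i\}$ arises from $\{\rho_i\}$ by adding $\pm x_1,\pm x_2$ and removing $\pm y_+,\pm y_-$. In particular $\epsilon_\lambda=2(x_1^2+x_2^2-2y^2-\frac18)$.

The products along the two rows and the column of $\kappa$ give
\[
\Pi(x)=\gamma(u_1+s+x)\,\gamma(u_2+s+x)\,(u_0+s+x).
\]
The product $\prod_i\Pi(\rho_i)$ telescopes to $[\frac12+s]_\kappa/[N+s]_\kappa$. Using $\gamma(u-\frac14)\gamma(u+\frac14)=1/u$ for the removed points, we find
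\begin{equation}
T_\kappa(s)=[-s]_\mu\frac{[\frac12+s]_\kappa}{[N+s]_\kappa}\,P(u_0+s)\,
\frac{\prod_{j=1}^2\big\{[(u_j+s)^2-y^2]\prod_{i,\pm}\gamma(u_j+s\pm x_i)\big\}}
{\prod_{Y=\pm y}\big[(u_0+s-Y)^2-\frac1{16}\big]} .
\label{T}
\end{equation}

First let $J\ge2$. Both $[-s]_\mu\simeq-s[0]'_\mu$ and $[\frac12+s]_\kappa$ have simple zeros at $s=0$. The hook-length formula for the partition $2\kappa$, together with the duplication formula, gives
\begin{equation}
\frac{[0]'_\kappa[\frac12+s]_\kappa}{c_\kappa c'_\kappa}\simeq sB,\qquad
B=-\frac{u_1-u_2}{2\prod_{j=1}^2[(u_j-u_0)^2-\frac1{16}]} .
\label{B}
\end{equation}
A nonzero limit thus needs two poles, and there are only two sources.

(i) The $\gamma$ functions have a pole of net order
\[
{\bf 1}_{\kappa_2\le\mu_1}+{\bf 1}_{\kappa_1<\mu_2}-{\bf 1}_{\kappa_1<\mu_1}-{\bf 1}_{\kappa_2<\mu_2}.
\]
This is at most one, with equality exactly when $\kappa_1\ge\mu_1\ge\kappa_2\ge\mu_2$. These are the ranges of $u_1,u_2$ in Eq.~(\ref{finite}). There $\gamma(u_2+s-x_1)\simeq\gamma(x_1-u_2)/(\pi s)$.

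(ii) The denominator in Eq.~(\ref{T}) vanishes exactly when $u_0=Y+\eta/4$, with $Y=\pm y$ and $\eta=\pm1$. Its inverse then behaves as $\eta/(2Yu_0s)$.

With $e_\eta(u)=1/(u-Y-\eta/2)$, the result is
\begin{equation}
\frac{C_k(\mu)}{k^2}=\frac1{4\pi}\Big(\frac{[0]'_\mu}{[N]_\mu}\Big)^2
\sum_{Y,\eta}\frac{\eta P(u_0)}{Yu_0}\sum_{U-2u_0=k}
\nu(u_1)\nu(u_2)(u_1+Y)(u_2+Y)\big[e_\eta(u_2)-e_\eta(u_1)\big].
\label{C1}
\end{equation}

Now let $J=1$. The left side of Eq.~(\ref{B}) is then $1/k$ at $s=0$. The pole (i) requires $\mu_2=1$, in which case $P(u_0+s)\simeq sP'(x_2)$ supplies the second zero. The pole (ii) requires $r=1$. If $y$ is treated as continuous, with $u_0=y+\frac14$, then $BP(u_0)\to P'(x_2)/k$ as $y\to h$. So Eq.~(\ref{C1}) includes this term when it is read as a limit for $r=1$. Its formal term with $J=n+2$ vanishes in the same limit, because $P(u_0)\to0$.

\subsection{Removal of the denominators}

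The following summation by parts is a discrete counterpart of a step in Ref.~\cite{GK}. We have $\nu(u+1)P(u+\frac34)=\nu(u)P(u+\frac14)$. Also $P(u-\frac14)$ vanishes at the lower end of each range of $u$, and $P(u+\frac14)$ vanishes at the upper end for $u_2$. Hence, as a series in $q$ and for either range,
\begin{equation}
\sum_u\nu(u)\,q^u\sum_\eta\eta\,q^{-\eta/2}P(u-\tfrac\eta4)\,e_\eta(u)=0 .
\label{pearson}
\end{equation}

Multiply Eq.~(\ref{C1}) by $q^k=q^{U-2Y-\eta/2}$, sum over $k$, and use $(u+Y)e_\eta=1+2u_0e_\eta$. By Eq.~(\ref{pearson}) we may replace $P(u_0)e_\eta(u)$ by the polynomial
\[
[P(u_0)-P(u-\tfrac\eta4)]\,e_\eta(u)=-(u+Y)\big[(u-\tfrac\eta4)^2+u_0^2-x_1^2-x_2^2\big].
\]
The summand, apart from the factor $\eta\,\nu(u_1)\nu(u_2)q^k/Y$, becomes
\[
(u_1-u_2)\Big\{\frac{P(u_0)}{u_0}+2(u_1+Y)(u_2+Y)\big(U-\tfrac\eta2\big)\Big\}.
\]
Replacing $q^k$ by $\chi(k)$ and summing over $Y$ and $\eta$ yields
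\begin{equation}
\sum_k\chi(k)\frac{C_k(\mu)}{k^2}=\frac1{4\pi y}\Big(\frac{[0]'_\mu}{[N]_\mu}\Big)^2
\sum_{u_1,u_2}(u_1-u_2)\,\nu(u_1)\nu(u_2)\,{\cal K}_n .
\label{C2}
\end{equation}

As a check take $n=2$ and $\mu=(1)$. Equation (\ref{C2}) gives $C_1=8/15$, $C_2=-32/105$ and $C_3=-8/105$. These are the averages of $2+2\cos k\phi$ times the second Legendre polynomial of $\cos(\phi/2)$, with $\cos(\phi/2)$ uniformly distributed, as they should be.

\subsection{The weight}

In the present variables Eq.~(\ref{W}) reads
\[
W_\mu=\frac{(x_1^2-x_2^2)\,y}{P(y_+)P(y_-)}\,
\frac{\prod_iQ(x_i)f(x_i)}{\prod_\pm\hat Q(y_\pm)f(y_\pm)} .
\]
Here $Q(x)=\prod_{i\le m}(x^2-\rho_i^2)$, and $\hat Q$ is the modulus of this product with its vanishing factor omitted. With $G(x)=\Gamma(2x-2\delta+\frac12)/\Gamma(2x+2\delta+\frac12)$,
\begin{gather*}
Q(x)=4^{-m}G(x)\frac{\Gamma(2x+2h+\frac12)}{\Gamma(2x-2h+\frac12)},\qquad
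\hat Q(x)=4^{-m}\frac{G(x)}x\,\Gamma(2h+2x+\tfrac12)\,\Gamma(2h-2x+\tfrac12),\\
\Big|\frac{[0]'_\mu}{[N]_\mu}\Big|=2^{-n}\,\Gamma(2h+1-2y)\,\Gamma(2h+1+2y)
\prod_{i=1}^2\frac{\Gamma(x_i-h+\frac14)}{\Gamma(x_i+h+\frac34)} .
\end{gather*}
For $r=1$ the formula for $W_\mu$ holds as a limit $y\to h$, since $Q(x_2)/[(x_2^2-y_+^2)\hat Q(y_+)]\to1$.

The function $G(x)f(x)/x$ is proportional to $\gamma(x-\delta)\gamma(x+\delta)$ in case (A) and equals one in case (B). The duplication formula now gives
\[
W_\mu\Big(\frac{[0]'_\mu}{[N]_\mu}\Big)^2=4y\,M_n .
\]
Together with Eqs.~(\ref{exp}) and (\ref{C2}) this proves Eq.~(\ref{finite}).

\section{The bulk limit}

Insert $\chi(k/n)$ in Eq.~(\ref{finite}) and measure all variables in units of $h$. Since $\gamma(u)=u^{-1/2}[1+O(1/u)]$ for $u\ge\frac14$, we obtain a Riemann sum for Eq.~(\ref{main}). The factor $2$ comes from the half-integer step of $y$. The support of $\chi$ keeps all variables bounded. It remains to control the singular points, uniformly in $n$.

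Call the rescaled inner sum $\Phi_n(x_1,x_2,y)$. The rescaled ${\cal K}_n$ tends to ${\cal K}$ uniformly. This includes $y\to0$, where $(\chi_+-\chi_-)/y$ is smooth. The summand is bounded by a constant times
\[
\Big(\frac{u_1-x_2}{u_1-x_1}\Big)^{1/2}\frac1{\sqrt{(x_1-u_2)(u_2-x_2)}},
\]
and the lattice points stay a quarter step away from these singularities. Thus $\Phi_n$ is uniformly bounded and converges to the inner integral.

Next we show that $\Phi_n$ is small when $\varrho=x_1-y$ is small. Note that $\varrho\ge3/(4h)$. The first term of ${\cal K}_n$ is $O(\varrho)$, because $P$ and $P'$ are $O(\varrho)$ near $y$. The term $\sigma=-1$ is $O(\varrho)$ through the factor $u_2-y$.

In the term $\sigma=+1$, consider the rescaled factor $(u_1-u_2)(u_1+y)\nu(u_1)$. For $u_1>1+2\varrho$ it equals $1+O(\varrho/(u_1-1))$. The range $u_1\le1+2\varrho$ contributes $O(\varrho)$. Replacing this factor by one therefore causes an error $O(\varrho|\ln\varrho|)$. After the replacement the $u_1$ sum telescopes to $-U\chi_+$ at its lower end. This is $O(\varrho)$, because $\chi(0)=0$. Hence $|\Phi_n|\le C\varrho^{1/2}$.

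For the weight, use $1-y\le x_2-y_+$ and $x_1-x_2\le x_1-y_+$. They give
\[
M_n|\Phi_n|\le\frac{C}{\sqrt{(x_1-1)(x_2-1)}\;(x_2-y)\,\sqrt{x_1-y}}
\]
in rescaled form. The $x_2$ integral of this bound is at most a constant times $(x_1-1)^{-3/4}(1-y)^{-3/4}$, which is integrable. The bound changes by a bounded factor across each lattice cell, and the exponential in Eq.~(\ref{finite}) is at most one. Dominated convergence proves Eq.~(\ref{main}).

Finally, positivity of the Fej\'er kernel implies, for every $k$,
\[
\sum_{|j|<n}\Big(1-\frac{|j|}n\Big)F_{k+j}\le\sum_{|j|<n}\Big(1-\frac{|j|}n\Big)F_j .
\]
The right side is $O(n^2)$. This follows from $F_0=n^2$, from $F_j(\infty)\le2|j|$, and from Eq.~(\ref{main}) with a nonnegative $\chi$ equal to $\tau^2$ on $[0,1]$. The terms $k>Tn$ in Eq.~(\ref{def}) therefore contribute $O(1/T)$, uniformly in $n$. This proves Eq.~(\ref{sigma}).

\begin{thebibliography}{99}

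\bibitem{BGS} O. Bohigas, M. J. Giannoni, and C. Schmit, Phys. Rev. Lett. {\bf 52}, 1 (1984).

\bibitem{LSS} F. Leyvraz, C. Schmit, and T. H. Seligman, J. Phys. A {\bf 29}, L575 (1996); J. P. Keating and J. M. Robbins, J. Phys. A {\bf 30}, L177 (1997); C. H. Joyner, S. M\"uller, and M. Sieber, J. Phys. A {\bf 45}, 205102 (2012).

\bibitem{Dem} C. Dembowski {\it et al.}, Phys. Rev. E {\bf 62}, R4516 (2000); arXiv:nlin/0211033.

\bibitem{Sch} R. Sch\"afer, M. Barth, F. Leyvraz, M. M\"uller, T. H. Seligman, and H.-J. St\"ockmann, arXiv:nlin/0206015.

\bibitem{PM} A. Pandey and M. L. Mehta, Commun. Math. Phys. {\bf 87}, 449 (1983); for the circular version, A. Pandey and P. Shukla, J. Phys. A {\bf 24}, 3907 (1991).

\bibitem{GW} T. Guhr and H. A. Weidenm\"uller, Ann. Phys. (N.Y.) {\bf 199}, 412 (1990); A. Pandey, Chaos Solitons Fractals {\bf 5}, 1275 (1995).

\bibitem{approx} J. B. French, V. K. B. Kota, A. Pandey, and S. Tomsovic, Ann. Phys. (N.Y.) {\bf 181}, 198 (1988); D. M. Leitner, Phys. Rev. E {\bf 48}, 2536 (1993); J. X. de Carvalho {\it et al.}, arXiv:0711.2806; for an application, B. Dietz {\it et al.}, arXiv:0804.1551.

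\bibitem{GK} T. Guhr, Ann. Phys. (N.Y.) {\bf 250}, 145 (1996); T. Guhr and H. Kohler, arXiv:math-ph/0012047.

\bibitem{DK} N. Datta and H. Kunz, arXiv:cond-mat/0006488.

\bibitem{Ha} Z. N. C. Ha, Phys. Rev. Lett. {\bf 73}, 1574 (1994).

\bibitem{FN} P. J. Forrester and T. Nagao, arXiv:cond-mat/9805330.

\bibitem{AFLT} V. A. Alba, V. A. Fateev, A. V. Litvinov, and G. M. Tarnopolsky, Lett. Math. Phys. {\bf 98}, 33 (2011). The form used here is Theorem 1.1, at $\gamma=1/2$, of S. P. Albion, E. M. Rains, and S. O. Warnaar, arXiv:2001.05637.

\bibitem{Dyson} F. J. Dyson, J. Math. Phys. {\bf 3}, 1191 (1962).

\bibitem{books} I. G. Macdonald, {\it Symmetric Functions and Hall Polynomials}, 2nd ed. (Oxford, 1995), Chaps. VI and VII; P. J. Forrester, {\it Log-Gases and Random Matrices} (Princeton, 2010), Chaps. 11--13.

\bibitem{RV} E. M. Rains and M. Vazirani, Transform. Groups {\bf 12}, 725 (2007); arXiv:math/0606204.

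\bibitem{BK} F. A. Berezin and F. I. Karpelevich, Dokl. Akad. Nauk SSSR {\bf 118}, 9 (1958); B. Hoogenboom, Ark. Mat. {\bf 20}, 69 (1982).

\bibitem{Duenez} E. Due\~nez, Commun. Math. Phys. {\bf 244}, 29 (2004).

\bibitem{dB} N. G. de Bruijn, J. Indian Math. Soc. {\bf 19}, 133 (1955).

\bibitem{AFNM} M. Adler, P. J. Forrester, T. Nagao, and P. van Moerbeke, J. Stat. Phys. {\bf 99}, 141 (2000).

\bibitem{Kadell} K. W. J. Kadell, Adv. Math. {\bf 130}, 33 (1997).

\end{thebibliography}

\end{document}
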